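# Sharp Bounds for Marginal and Average Treatment Effects with Two-Way Flows

Claude

*Autonomous unpublished manuscript*

**Abstract**

An instrument generates two-way flows when the same change moves some agents into a treatment and others out of it. I derive the identified set in the benchmark model of this phenomenon, the random coefficient selection model of Heckman and Vytlacil (2005), with no restriction on the signs or the distribution of the coefficients. The instrument is either a scalar with any distribution or a vector with full support. The result yields all testable implications of the model, explicit sharp bounds for the average treatment effect (ATE) and for the marginal effects of compliers and defiers, and a necessary and sufficient condition for point identification of the ATE. The same argument gives sharp bounds for the dose-response function and the transition-specific marginal effects in the ordered treatment model of Angrist and Imbens (1995). In an example with a constant propensity score, the bounds determine the sign of the ATE, while exogeneity alone does not.

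## 1 Introduction

Many instruments move agents in opposite directions at once. Having two children of the same sex encourages some parents to have a third child and discourages others. A nearby college attracts students who want to stay home and may deter those who want to leave. Opposite flows arise even when everyone responds in the same direction, provided the treatment has several levels. A tuition subsidy moves some students into their second year of college and others beyond it. In all these cases, the data reveal only the net flow into a treatment.

Heckman and Vytlacil (2005) propose selection with random coefficients as the benchmark model without monotonicity, and show that local instrumental variables do not recover the marginal treatment effect (MTE) in it. Gautier and Hoderlein (2015) restore identification by assuming that one coefficient is nonzero and has the same sign for everyone. With a single instrument, that assumption brings monotonicity back. To my knowledge, what the model identifies without a sign restriction has remained open, apart from binary instruments and numerical solutions for discrete data.

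I answer this question with an idea that Possebom (2019) developed for sample selection. He writes an identified marginal response as a weighted sum of the responses of two latent groups, bounds one group by sending the other to its extreme values, and proves sharpness by constructing latent variables that reproduce the data. I apply this plan to the compliers and defiers who share a margin of indifference. Three difficulties appear: one weight is negative, the weights are not identified, and different margins cannot be bounded separately.

To overcome them, I split each flow into a visible part and a hidden part. The visible part is the positive or negative part of the identified net flow. The hidden part consists of compliers and defiers whose outcome distributions cancel. My main theorem shows that the hidden agents of all margins draw their outcomes from two identified *reservoirs*, and that nothing else restricts those outcomes. Sharp bounds then follow by trimming the reservoirs.

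The results are related to three literatures.

The first studies selection with random coefficients. Ichimura and Thompson (1998) and Gautier and Kitamura (2013) identify the distribution of the coefficients when they lie in a half-space. The latter paper shows that choice probabilities reveal the odd part of this distribution, and Proposition 5 adapts that fact. For treatment effects, Klein (2010) approximates the bias from small violations of monotonicity, and Ura and Zhang (2024) obtain conservative bounds by convex relaxation. I remove the sign restriction and obtain the exact identified set.

The second bounds treatment effects when defiers may exist. Binary instruments are treated by Balke and Pearl (1997), Huber, Lafférs and Mellace (2017), Kitagawa (2021) and Noack (2021). I borrow two ideas from that setting. Dahl, Huber and Mellace (2023) locate compliers and defiers through the sign of a density difference, and de Chaisemartin (2017) cancels defiers against similar compliers. For finitely many instrument values and unrestricted selection, Richardson and Robins (2014) and Song et al. (2024) characterize the identified set with discrete outcomes. With finite supports, any restriction on response types can also be handled by linear programming (Bai et al., 2024b). My formulas are explicit and allow continuous outcomes and instruments. They use the trimming argument of Horowitz and Manski (1995) and Lee (2009), which Bartalotti, Kédagni and Possebom (2023) apply to marginal effects under monotonicity.

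The third concerns ordered treatments. Angrist and Imbens (1995) identify a weighted average of the effects of all transitions. Heckman, Urzua and Vytlacil (2006) separate the transitions using a single latent index and instruments that shift each threshold separately. Kaido and Ponomarev (2025) derive testable implications. Bai et al. (2024a) give closed-form bounds when each treatment has an instrument value that attracts everyone who would ever take it, a condition that generally fails for intermediate levels. I give the identified set under the original assumptions of Angrist and Imbens.

Section 2 sets up the model and Section 3 derives the bounds. Section 4 spells them out for a scalar instrument. Section 5 treats ordered treatments, Section 6 presents an example and Section 7 concludes. Proofs are in the Appendix.

## 2 Framework

Let $Y_0$ and $Y_1$ be potential outcomes, $D$ a binary treatment and $Z\in\mathbb R^k$ an instrument. The researcher observes $(Y,D,Z)$, where $Y=Y_D$. Conditioning on covariates is left implicit. Selection follows

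$$D=\mathbf 1\{\alpha+\beta'Z>0\}+\iota\cdot\mathbf 1\{\alpha+\beta'Z=0\},\tag{1}$$

where $(\alpha,\beta)$ are random coefficients and $\iota\in\{0,1\}$ is the agent's choice when indifferent. The joint distribution of $(Y_0,Y_1,\alpha,\beta,\iota)$ is unrestricted.

**Assumption 1.** $Z$ is independent of $(Y_0,Y_1,\alpha,\beta,\iota)$.

**Assumption 2.** Either (a) $Z$ is a nondegenerate scalar with any distribution function $F_Z$, or (b) $Z$ has a Lebesgue density that is positive almost everywhere on $\mathbb R^k$.

**Assumption 3.** Potential outcomes lie in a known Borel set $\mathcal Y\subseteq\mathbb R$ with at least two points. In statements about means, $\mathcal Y$ is compact, with minimum $\underline y$ and maximum $\overline y$.

In case (a), equation (1) says only that each agent's choice is monotone in the instrument, in a direction that may differ across agents.

A *margin* is a boundary at which an agent's choice changes. I define the set $\mathcal M$ of margins, and an indicator $h(t,z)$ that $z$ lies beyond margin $t$, as follows.

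- In case (a), $\mathcal M$ is the closure of $F_Z(\mathbb R)$ with $0$ and $1$ removed, and $h(t,z)=\mathbf 1\{F_Z(z)>t\}$.
- In case (b), $\mathcal M$ consists of the pairs $t=(w,c)$, where $c\in\mathbb R$ and $w$ is a unit vector whose first nonzero coordinate is positive, and $h(t,z)=\mathbf 1\{w'z>c\}$.

**Proposition 4.** *Under Assumptions 1 and 2, there are a group $G\in\{at,nt,co,df\}$ and a margin $T\in\mathcal M$, both functions of $(\alpha,\beta,\iota)$, such that, almost surely,*

$$D=\mathbf 1\{G=at\}+\mathbf 1\{G=co\}\,h(T,Z)+\mathbf 1\{G=df\}\,(1-h(T,Z)).\tag{2}$$

*Conversely, every selection rule of the form (2) is generated by (1).*

The groups are always-takers, never-takers, compliers and defiers. The margin matters only for the last two. A *structure* is a distribution of $(G,T,Y_0,Y_1)$. It is *compatible* if, combined with an independent $Z$, it reproduces the distribution of $(Y,D,Z)$. The identified set of a parameter is the set of its values over compatible structures.

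The target parameters are the distributions $\mu_d$ of $Y_d$, the ATE and the marginal effects

$$\Delta^g(t)=\mathbb E[Y_1-Y_0\mid G=g,T=t],\qquad g\in\{co,df\}.$$

All measures below are finite. For a measure $\nu$ on $\mathcal M\times\mathcal Y$, I write $\nu^T$ and $\nu^Y$ for its marginals and $\|\nu\|$ for its total mass. The positive and negative parts of a signed measure $N$ are $N^+$ and $N^-$. The symbols $\vee$ and $\wedge$ denote the maximum and minimum of two measures, computed from their densities.

## 3 Bounds with compliers and defiers

### 3.1 The identified set

Define the gross flows

$$C_d(E\times B)=\mathbb P[G=co,T\in E,Y_d\in B],\qquad F_d(E\times B)=\mathbb P[G=df,T\in E,Y_d\in B],$$

and let $A_1(B)=\mathbb P[G=at,Y_1\in B]$ and $A_0(B)=\mathbb P[G=nt,Y_0\in B]$. Write $P_d(B|z)=\mathbb P[Y\in B,D=d\mid Z=z]$. By (2) and independence, for every $B$ and almost every $z$,

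$$\begin{aligned}P_1(B|z)&=b_1(B)+\int h(t,z)\,N_1(dt,B),\\ P_0(B|z)&=b_0(B)-\int h(t,z)\,N_0(dt,B),\end{aligned}\tag{3}$$

where

$$N_d=C_d-F_d,\qquad b_1=A_1+F_1^Y,\qquad b_0=A_0+C_0^Y.\tag{4}$$

The identity $N_d=C_d-F_d$ plays the role of Possebom's decomposition. Its left side is identified.

**Proposition 5.** *Under Assumption 2, equation (3) has at most one solution $(b_0,b_1,N_0,N_1)$ in finite signed measures. Any solution satisfies*

$$N_0^T=N_1^T\qquad\text{and}\qquad b_0(\mathcal Y)+b_1(\mathcal Y)=1.\tag{5}$$

The following objects are therefore identified as well.

- The *visible* compliers and defiers are $\underline C_d=N_d^+$ and $\underline F_d=N_d^-$.
- The *reservoirs* are $R_1=b_1-\underline F_1^Y$ and $R_0=b_0-\underline C_0^Y$.
- The smallest measure of defiers that covers those visible in either treatment arm is $\underline\phi=\underline F_0^T\vee\underline F_1^T$. The part of it hidden in arm $d$ is $m_d=\underline\phi-\underline F_d^T$.
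- The corresponding measure of compliers is $\underline\chi=\underline C_d^T+m_d=N_d^T+\underline\phi$. By (5), it does not depend on $d$.

Finally, let

$$\Lambda_d=R_d+\underline C_d^Y+\underline F_d^Y,\qquad a_d=R_d(\mathcal Y)-\|m_d\|,\qquad \overline s=\min\{a_0,a_1\}.$$

**Theorem 6.** *Let the distribution of $(Y,D,Z)$ be given, with $Y\in\mathcal Y$ and $Z$ satisfying Assumption 2.*

*(i) A compatible structure exists if and only if (3) has a solution, $R_0\ge0$, $R_1\ge0$ and $\overline s\ge0$.*

*(ii) In that case, $(C_d,F_d,\mu_d)_{d=0,1}$ belongs to the identified set if and only if $\mu_0,\mu_1$ are probability measures on $\mathcal Y$ and there are nonnegative measures $\sigma$ on $\mathcal M$ and $\nu_0,\nu_1$ on $\mathcal M\times\mathcal Y$ such that, for $d=0,1$,*

$$\nu_d^T=m_d+\sigma,\qquad \nu_d^Y\le R_d,\tag{6}$$

$$C_d=\underline C_d+\nu_d,\qquad F_d=\underline F_d+\nu_d,\qquad \mu_d\ge\Lambda_d+\nu_d^Y.\tag{7}$$

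**Sketch of the proof.** Two nonnegative measures with difference $N_d$ exceed $N_d^+$ and $N_d^-$ by a common amount $\nu_d$. Both arms describe the same defiers, which gives the first condition in (6). Equation (4) gives the second. For the converse, I assign what is left of the reservoirs to always-takers and never-takers and join the two arms margin by margin. Appendix A.4 gives the details.

The measure $\nu_d$ is the hidden flow in arm $d$, and $\sigma$ counts the defiers beyond those that the data force. The total mass of $\sigma$ can be any number in $[0,\overline s]$. The numbers $a_1$ and $a_0$ are the largest possible shares of always-takers and never-takers.

Suppose that the data come from case (b) with a first slope that is positive for everyone. Then all agents are compliers, so $R_0=R_1=0$ and (6) forces $\nu_0=\nu_1=0$. For a linear index with full support, the point identification result of Gautier and Hoderlein (2015) therefore holds even if the researcher does not impose the sign restriction.

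### 3.2 Bounds for the distributions of potential outcomes and the ATE

For $0\le x\le\|R_d\|$, define the trimmed totals

$$L_d(x)=\int_0^xQ_d(u)\,du,\qquad U_d(x)=\int_{\|R_d\|-x}^{\|R_d\|}Q_d(u)\,du,$$

where $Q_d(u)=\inf\{y:R_d((-\infty,y])\ge u\}$.

**Corollary 7.** *Under Assumptions 1–3, the identified set for $(\mu_0,\mu_1)$ is $\mathcal H_0\times\mathcal H_1$, where $\mathcal H_d$ consists of the probability measures $\mu$ on $\mathcal Y$ with*

$$\mu\ge\Lambda_d\qquad\text{and}\qquad\|(\mu-\Lambda_d)\wedge R_d\|\ge\|m_d\|.$$

*The identified set for $\mathbb E[Y_d]$ is $[\underline\theta_d,\overline\theta_d]$, where*

$$\underline\theta_d=\int y\,d\Lambda_d+L_d(\|m_d\|)+a_{1-d}\,\underline y,\qquad \overline\theta_d=\int y\,d\Lambda_d+U_d(\|m_d\|)+a_{1-d}\,\overline y.$$

*The identified set for the ATE is $[\underline\theta_1-\overline\theta_0,\ \overline\theta_1-\underline\theta_0]$. It is a single point if and only if $a_0=a_1=0$.*

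Each bound has three terms: outcomes that the data reveal, outcomes that must come from the reservoir, and outcomes of agents who never choose $d$. Sharp bounds for the effects on the treated and the untreated follow, because these equal $(\mathbb E[Y]-\mathbb E[Y_0])/\mathbb P[D=1]$ and $(\mathbb E[Y_1]-\mathbb E[Y])/\mathbb P[D=0]$.

### 3.3 Bounds for the marginal effects

For sensitivity analysis, a researcher may add a cap on defiers.

**Assumption 8.** There is a known finite measure $\overline\phi$ with $\mathbb P[G=df,T\in E]\le\overline\phi(E)$ for all $E$.

Under this assumption, let $\overline\sigma=\overline\phi-\underline\phi$. Without it, let $\overline\sigma(E)=\infty$ for nonempty $E$. Define also the signed measure $\delta(E)=\int_{E\times\mathcal Y}y\,d(\underline C_1-\underline C_0)$.

**Corollary 9.** *Impose Assumptions 1–3, with or without Assumption 8. For a nonempty Borel set $E\subseteq\mathcal M$, the identified set for $\mathbb E[Y_1-Y_0\mid G=co,T\in E]$ is the union of the intervals*

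$$\left[\frac{\delta(E)+L_1(m_1(E)+s)-U_0(m_0(E)+s)}{\underline\chi(E)+s},\ \frac{\delta(E)+U_1(m_1(E)+s)-L_0(m_0(E)+s)}{\underline\chi(E)+s}\right]$$

*over all $s$ with $0\le s\le\min\{\overline s,\overline\sigma(E)\}$ and $\underline\chi(E)+s>0$.*

For a discrete instrument, the choice $E=\{t\}$ gives the identified set for $\Delta^{co}(t)$. For continuous margins, let a dot denote a density with respect to $\underline\chi+\overline\phi$, and define

$$\Psi(t;s,u_1,u_0)=\frac{\dot\delta(t)+(\dot m_1(t)+s)\,u_1-(\dot m_0(t)+s)\,u_0}{\dot{\underline\chi}(t)+s}.$$

Let $\underline r_d$ and $\overline r_d$ be the endpoints of the support of $R_d$, and let $S(t)=\{0,\dot{\overline\sigma}(t)\}$.

**Proposition 10.** *Impose Assumptions 1–3 and 8. Suppose that $\overline\phi$ has no atoms and $\overline s>0$. Then, for $\underline\chi$-almost every $t$,*

$$\min_{s\in S(t)}\Psi(t;s,\underline r_1,\overline r_0)\ \le\ \Delta^{co}(t)\ \le\ \max_{s\in S(t)}\Psi(t;s,\overline r_1,\underline r_0).$$

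*Each bound is pointwise sharp in the following sense. For any $\varepsilon>0$ and any $E$ with $\underline\chi(E)>0$, some compatible structure satisfying Assumption 8 has $\Delta^{co}$ within $\varepsilon$ of the bound on a subset of $E$ with positive $\underline\chi$-measure.*

These bounds resemble those of Possebom (2019), with the support of the reservoir in place of the support of the outcome. Corollary 9 and Proposition 10 hold for defiers after replacing $\underline C_d$ by $\underline F_d$ in $\delta$, and $\underline\chi$ by $\underline\phi$.

## 4 Explicit formulas when the instrument is scalar

Suppose first that $Z$ takes the values $z_0<\dots<z_K$. There is one margin $t_l=F_Z(z_{l-1})$ for each $l=1,\dots,K$. Let $p(z)$ be the propensity score and let $f_d(y|z)$ be the density of $P_d(\cdot|z)$ with respect to a common dominating measure. Write $\partial_lf_d(y)=f_d(y|z_l)-f_d(y|z_{l-1})$.

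Equation (3) is solved by $b_d=P_d(\cdot|z_0)$, with $N_1$ and $N_0$ having densities $\partial_lf_1$ and $-\partial_lf_0$ at $t_l$. Hence $R_d$ and $\Lambda_d$ have the respective densities

$$f_d(y|z_0)-\sum_l(\partial_lf_d(y))^-\qquad\text{and}\qquad f_d(y|z_0)+\sum_l(\partial_lf_d(y))^+,\tag{8}$$

and

$$\underline\phi(\{t_l\})=\max\left\{\int(\partial_lf_1)^-,\int(\partial_lf_0)^+\right\},\qquad a_1=p(z_0)-\|\underline\phi\|,\qquad a_0=1-p(z_K)-\|\underline\phi\|.$$

By Theorem 6, the complete list of testable implications is

$$\sum_l(\partial_lf_d(y))^-\le f_d(y|z_0)\ \text{ for } d=0,1 \text{ and almost every } y,\qquad\|\underline\phi\|\le\min\{p(z_0),1-p(z_K)\}.$$

Suppose next that $Z$ has a positive density on a possibly unbounded interval, and that $f_d(y|z)$ is absolutely continuous in $z$ with a jointly integrable derivative. The same formulas then hold with derivatives in place of differences, integrals in place of sums, and limits at the ends of the interval in place of $z_0$ and $z_K$.

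Equation (8) shows where the identifying power comes from. Exogeneity alone implies that the density of $Y_d$ is at least the envelope $\max_zf_d(y|z)$. Here an agent who leaves a treatment never returns, so every rise in $f_d(y|\cdot)$ reveals new agents. The density of $\Lambda_d$ exceeds the envelope exactly when $f_d(y|\cdot)$ rises after having fallen.

## 5 Bounds with an ordered treatment

Now let $D\in\{0,\dots,J\}$, with potential outcomes $Y_0,\dots,Y_J$ and jointly measurable potential treatments $D(z)$.

**Assumption 11.** $Z$ is a nondegenerate scalar, independent of $(Y_0,\dots,Y_J,D(\cdot))$, and $D(z)$ is nondecreasing in $z$ for every agent.

This is the model of Angrist and Imbens (1995), with instrument values labeled in increasing order of encouragement. As in Vytlacil (2006), it can be written with random thresholds. Set

$$T_j=\int\mathbf 1\{D(z)<j\}\,dF_Z(z),\qquad 0=T_0\le T_1\le\dots\le T_{J+1}=1,$$

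and let $\tau_j$ be the distribution of $T_j$. The marginal effect of transition $j$ is $\Delta_j(t)=\mathbb E[Y_j-Y_{j-1}\mid T_j=t]$.

The inflow $I_d$ into level $d$ is the distribution of $(T_d,Y_d)$, and the outflow $O_d$ is the distribution of $(T_{d+1},Y_d)$. The net flow $W_d=I_d-O_d$ satisfies

$$P_d(B|z)=W_d(\{0\}\times B)+\int_{\mathcal M}h(t,z)\,W_d(dt,B),\qquad W_d^Y=0.\tag{9}$$

**Theorem 12.** *Under Assumptions 3 and 11, the measures $W_d$, $\tau_d$ and $\kappa_d=\tau_d-(W_d^+)^T$ are identified. The identified set for $(I_d,O_d)_{d=0}^J$ consists of all*

$$I_d=W_d^++\nu_d,\qquad O_d=W_d^-+\nu_d,$$

*where $\nu_0,\dots,\nu_J$ are arbitrary nonnegative measures on $[0,1]\times\mathcal Y$ with $\nu_d^T=\kappa_d$.*

No reservoir appears, because an agent can pass through a level without ever being observed in it.

**Corollary 13.** *Impose Assumptions 3 and 11, and let $\Lambda_d=(W_d^+)^Y$.*

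*(i) The identified set for $(\mu_0,\dots,\mu_J)$ consists of all probability measures on $\mathcal Y$ with $\mu_d\ge\Lambda_d$ for every $d$. The identified set for the dose-response function $(\mathbb E[Y_d])_{d=0}^J$ is*

$$\prod_{d=0}^J\left[\int y\,d\Lambda_d+(1-\|\Lambda_d\|)\,\underline y,\ \int y\,d\Lambda_d+(1-\|\Lambda_d\|)\,\overline y\right].$$

*(ii) The functions $(\Delta_1,\dots,\Delta_J)$ belong to the identified set if and only if there are measurable $u_0,\dots,u_J:[0,1]\to[\underline y,\overline y]$ such that, for all $j$ and $E$,*

$$\int_E\Delta_j\,d\tau_j=\int_{E\times\mathcal Y}y\,d(W_j^+-W_{j-1}^-)+\int_Eu_j\,d\kappa_j-\int_Eu_{j-1}\,d\kappa_{j-1}.$$

The upper bound for $\Delta_j$ takes $u_j=\overline y$ and $u_{j-1}=\underline y$, and the lower bound reverses them. Each bound is attained at all margins simultaneously. For an instrument with finite support, $\Lambda_d$ again has the second density in (8).

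## 6 Illustration: an instrument with no first stage

Let $\alpha$ and $\beta$ be independent standard normal variables. Let $Y_1=\mathbf 1\{\alpha>0\}$, and let $Y_0$ be an independent Bernoulli variable with mean $1/4$. The ATE is $1/4$. By rotational symmetry,

$$f_1(0|z)=\frac{|\arctan z|}{2\pi},\qquad f_1(1|z)=\frac12-f_1(0|z),\qquad f_0(0|z)=\frac38,\qquad f_0(1|z)=\frac18.$$

The propensity score is $1/2$ everywhere, so no Wald ratio is defined.

Let $Z\in\{-\sqrt3,0,\sqrt3\}$. Section 4 gives $\underline\phi(\{t_1\})=\underline\phi(\{t_2\})=1/6$, $m_1=0$, $\|m_0\|=1/3$ and $a_0=a_1=1/6$. It also gives $\int y\,d\Lambda_1=1/2$ and $\Lambda_0=R_0=P_0(\cdot|z)$.

For comparison, Richardson and Robins (2014) consider a binary outcome and a finite instrument under exogeneity alone. They prove that the identified set for $(\mathbb E[Y_0],\mathbb E[Y_1])$ is the product of the intervals $[1-g(d,0),g(d,1)]$, where $g(d,y)$ is the smaller of

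$$\min_z\{f_d(y|z)+P_{1-d}(\mathcal Y|z)\}\quad\text{and}\quad\min_{z\ne z'}\{f_d(y|z)+f_{1-d}(0|z)+f_d(y|z')+f_{1-d}(1|z')\}.$$

| | $\mathbb E[Y_1]$ | $\mathbb E[Y_0]$ | ATE |
|---|---|---|---|
| Exogeneity alone | $[1/2,\ 5/6]$ | $[1/8,\ 7/12]$ | $[-1/12,\ 17/24]$ |
| Corollary 7 | $[1/2,\ 2/3]$ | $[1/8,\ 5/12]$ | $[1/12,\ 13/24]$ |

The random coefficient model thus determines the sign of the ATE. Corollary 9 also places the effect for compliers at the first margin in $[1/4,1]$. If $Z$ instead has a positive density on the real line, then $\|\underline\phi\|=1/2$ and $a_0=a_1=0$, so the ATE is point identified.

## 7 Conclusion

With two-way flows, an instrument identifies a signed net flow at every margin. Its positive and negative parts reveal some of the agents who move, and the remaining agents cancel. This paper characterizes the possible outcomes of those who cancel, both in the random coefficient model and in the ordered model, and sharp bounds follow in each case.

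Two questions remain. First, I obtain no closed form for vector instruments with limited support. If such an instrument has a density, equation (3) may have several solutions. Appendix A.4 then shows that the identified set is the union of the sets in Theorem 6(ii) over the solutions that satisfy (5) and the inequalities in part (i). Second, I do not study inference. The bounds depend on total variations, which are delicate to estimate with continuous data.

## Appendix A: Proofs

### A.1 Four standard facts

**(F1)** If $N=C-F$ with $C,F\ge0$, then $C-N^+=F-N^-\ge0$. Indeed, if $H$ is the positive set of a Hahn decomposition, then $N^+(S)=N(S\cap H)\le C(S)$ for every $S$.

**(F2)** For nonnegative measures $m$ and $\rho$ with $\|m\|\le\|\rho\|$, let $m\odot\rho=(m\otimes\rho)/\|\rho\|$, or zero if $\rho=0$. Its first marginal is $m$. Its second marginal is at most $\rho$, with equality if the masses agree.

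**(F3)** As $\rho$ ranges over the measures with $0\le\rho\le R_d$ and $\|\rho\|=x$, the integral $\int y\,d\rho$ ranges over $[L_d(x),U_d(x)]$.

To see this, note that $R_d$ is the image under $Q_d$ of Lebesgue measure on $(0,\|R_d\|)$. With $\omega=d\rho/dR_d\in[0,1]$, it follows that $\int y\,d\rho=\int Q_d\,\omega(Q_d)\,du$ and $\int\omega(Q_d)\,du=x$. Since $Q_d$ is nondecreasing, the first integral lies in the stated interval. The images of Lebesgue measure on $(0,x)$ and on $(\|R_d\|-x,\|R_d\|)$ attain the endpoints, and their mixtures attain the rest.

**(F4)** Two nonnegative measures on products of standard Borel spaces that agree on a shared coordinate are marginals of one joint measure. It suffices to make the other coordinates independent given the shared one.

### A.2 Proof of Proposition 4

*Case (a).* Let $q$ be the quantile function of $Z$. For $t$ in the closure of $F_Z(\mathbb R)$ and $v\in(0,1)$ with $v\neq t$,

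$$\mathbf 1\{F_Z(q(v))>t\}=\mathbf 1\{v>t\}.\tag{A.1}$$

If $v>t$, this holds because $F_Z(q(v))\ge v$. If $v<t$, then $F_Z(q(v)-)\le v<t$. The open interval $(F_Z(q(v)-),F_Z(q(v)))$ contains no value of $F_Z$, so it does not contain $t$. Hence $F_Z(q(v))\le t$.

By (A.1), the upper half-line $\{z:F_Z(z)>t\}$ has probability $1-t$. Let $H$ be any upper half-line, possibly empty or all of $\mathbb R$. The number $t=\mathbb P[Z\notin H]$ lies in the closure of $F_Z(\mathbb R)$. Nested sets of equal probability coincide almost surely, so

$$\mathbf 1\{Z\in H\}=\mathbf 1\{F_Z(Z)>t\}\quad\text{almost surely.}\tag{A.2}$$

Apply (A.2) to the agent's treated set if $\beta\ge0$, and to her untreated set if $\beta<0$. If $t\in\{0,1\}$, she is an always-taker or a never-taker. Otherwise she has margin $t$, and she is a complier if $\beta>0$ and a defier if $\beta<0$. Independence and Fubini's theorem give (2).

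Conversely, $h(t,\cdot)$ is the indicator of an open or closed upper half-line. Equation (1) generates it with $\beta=1$, and its complement with $\beta=-1$, for suitable $\alpha$ and $\iota$. Constant choices use $\beta=0$.

*Case (b).* If $\beta=0$, the choice is constant. Otherwise, there are a unique $t=(w,c)\in\mathcal M$ and a unique sign with $\alpha+\beta'z=\pm|\beta|(w'z-c)$. Ties have probability zero, so the plus sign gives a complier and the minus sign a defier. Every margin and sign arises in this way. ∎

### A.3 Proof of Proposition 5

I first show that, for a constant $c_0$ and a finite signed measure $\xi$ on $\mathcal M$,

$$c_0+\int h(t,Z)\,\xi(dt)=0\ \text{ almost surely}\quad\Longrightarrow\quad c_0=0\ \text{ and }\ \xi=0.\tag{A.3}$$

*Step 1: case (a).* By (A.1), $c_0+\xi((0,v))=0$ for almost every $v\in(0,1)$. Left-continuity extends this to every $v\in(0,1]$. Letting $v\downarrow0$ gives $c_0=0$, and then $\xi=0$.

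*Step 2: case (b).* Map $t=(w,c)$ to the unit vector $\gamma(t)=(-c,w)/\sqrt{1+c^2}\in\mathbb R^{k+1}$. Let $\zeta$ be the image of $\xi$ under this map, plus a point mass of size $2c_0+\xi(\mathcal M)$ at $e=(1,0,\dots,0)$.

Off the hyperplane $w'z=c$, we have $2h(t,z)=1+\operatorname{sgn}(\gamma(t)'x)$ with $x=(1,z)$. The hypothesis and Fubini's theorem therefore give

$$\int\operatorname{sgn}(\gamma'x)\,\zeta(d\gamma)=0$$

for $x=(1,z)$ and Lebesgue-almost every $z$. The left side is odd in $x$ and invariant to positive rescaling, so it vanishes for almost every $x\in\mathbb R^{k+1}$.

Average over $x\sim N(u,I)$. This gives $\int(2\Phi(\gamma'u)-1)\,\zeta(d\gamma)=0$ for every $u$, where $\Phi$ is the standard normal distribution function. Every odd-order derivative of $2\Phi-1$ at zero is nonzero. Replacing $u$ by $ru$ and differentiating at $r=0$ yields $\int(\gamma'u)^n\,\zeta(d\gamma)=0$ for all $u$ and all odd $n$. Thus $\zeta$ annihilates every monomial of odd degree.

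Let $\check\zeta$ be the reflection of $\zeta$ through the origin. Then $\zeta-\check\zeta$ annihilates all polynomials, so $\zeta=\check\zeta$ by the Stone–Weierstrass theorem. But $\zeta$ is concentrated on $\gamma(\mathcal M)\cup\{e\}$, which is disjoint from its reflection. Hence $\zeta=0$. The map $\gamma$ is a homeomorphism onto its image, which omits $e$. Therefore $\xi=0$ and $c_0=0$.

*Step 3.* Fix $B$ and apply (A.3) to the difference of two solutions of (3). They agree on all rectangles and are therefore equal. Adding the two equations in (3) at $B=\mathcal Y$ gives

$$1=b_0(\mathcal Y)+b_1(\mathcal Y)+\int h(t,Z)\,d(N_1^T-N_0^T),$$

and (A.3) implies (5). ∎

### A.4 Proof of Theorem 6

*Step 1: necessity.* Take a compatible structure. Then (4) solves (3). By (F1),

$$\nu_d:=C_d-\underline C_d=F_d-\underline F_d\ge0.$$

Substituting in (4) gives $R_d=A_d+\nu_d^Y$, so $R_d\ge\nu_d^Y\ge0$.

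The measure $\phi=\mathbb P[G=df,T\in\cdot\,]$ equals both $F_0^T$ and $F_1^T$. It therefore dominates $\underline F_0^T$ and $\underline F_1^T$, so $\sigma:=\phi-\underline\phi\ge0$. Moreover, $\nu_d^T=\phi-\underline F_d^T=m_d+\sigma$. This proves (6) and shows that

$$a_d=\|A_d\|+\|\sigma\|\ge\|\sigma\|\ge0.\tag{A.4}$$

Finally, $\mu_d\ge A_d+C_d^Y+F_d^Y=\Lambda_d+\nu_d^Y$, which completes (7).

*Step 2: candidate groups.* Conversely, suppose that the conditions in (i) hold, and take measures satisfying (6) and (7). Define $A_d=R_d-\nu_d^Y\ge0$. Then (4) holds, and

$$C_0^T=C_1^T=\underline\chi+\sigma,\qquad F_0^T=F_1^T=\underline\phi+\sigma.\tag{A.5}$$

By (4) and (5),

$$\|A_1\|+\|F_1\|+\|A_0\|+\|C_0\|=1.\tag{A.6}$$

Define $\eta_d=\mu_d-\Lambda_d-\nu_d^Y\ge0$. Since $\eta_d=\mu_d-A_d-C_d^Y-F_d^Y$, equations (A.5) and (A.6) give $\|\eta_d\|=\|A_{1-d}\|$.

*Step 3: candidate structure.* I define the distribution of $(T,Y_0,Y_1)$ on each group.

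- On $G=co$, use (F4) to join $C_0$ and $C_1$ along $T$. Equation (A.5) permits this.
- On $G=df$, join $F_0$ and $F_1$ in the same way.
- On $G=at$, give $(Y_0,Y_1)$ the measure $\eta_0\odot A_1$ and fix $T$ arbitrarily.
- On $G=nt$, give $(Y_0,Y_1)$ the measure $A_0\odot\eta_1$ and fix $T$ arbitrarily.

The total mass is one by (A.6). The gross flows are $C_d$ and $F_d$, and the distribution of $Y_d$ is $A_d+C_d^Y+F_d^Y+\eta_d=\mu_d$.

*Step 4: the data.* Draw $Z$ independently from its observed distribution and define $D$ by (2). Because (4) holds, the implied distribution of $(Y,D)$ given $Z$ is the right side of (3), which is the observed one. The structure is compatible, and this proves (ii).

*Step 5: existence.* Under the conditions in (i), $\|m_d\|\le\|R_d\|$. Hence $\sigma=0$ and $\nu_d=m_d\odot R_d$ satisfy (6).

Any solution of (6) can be completed to a solution of (7). Indeed, define $C_d$ and $F_d$ by (7). The derivation of (A.5) and (A.6) did not use $\mu_d$, and these equations give $\|\Lambda_d+\nu_d^Y\|=1-\|A_{1-d}\|\le1$. So some probability measure dominates $\Lambda_d+\nu_d^Y$. This proves (i). ∎

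### A.5 Proof of Corollary 7

Conditions (6) and (7) imply $\nu_d^Y\le(\mu_d-\Lambda_d)\wedge R_d$ and $\|\nu_d\|\ge\|m_d\|$, so $\mu_d\in\mathcal H_d$. Conversely, given any $\mu_0\in\mathcal H_0$ and $\mu_1\in\mathcal H_1$, take $\sigma=0$ and $\nu_d=m_d\odot[(\mu_d-\Lambda_d)\wedge R_d]$. By (F2), Theorem 6 applies.

Next, the definitions give

$$a_1+\|\underline\phi\|=b_1(\mathcal Y),\qquad a_0+\|\underline\chi\|=b_0(\mathcal Y),\qquad\|\Lambda_d\|+\|m_d\|=a_d+\|\underline\chi\|+\|\underline\phi\|.$$

With (5), these yield $1-\|\Lambda_d\|-\|m_d\|=a_{1-d}$. Thus $\mu\in\mathcal H_d$ if and only if $\mu=\Lambda_d+\rho+\eta$, where $0\le\rho\le R_d$, $\|\rho\|=\|m_d\|$, $\eta\ge0$ and $\|\eta\|=a_{1-d}$.

The integral $\int y\,d\eta$ ranges over $[a_{1-d}\underline y,a_{1-d}\overline y]$, so (F3) gives the interval for $\mathbb E[Y_d]$. The product form gives the interval for the ATE. Its width is

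$$(a_0+a_1)(\overline y-\underline y)+\sum_{d}\big[U_d(\|m_d\|)-L_d(\|m_d\|)\big].$$

The width is positive if $a_0+a_1>0$. If $a_0=a_1=0$, then $\|m_d\|=\|R_d\|$ and every term vanishes. ∎

### A.6 Proof of Corollary 9

By (A.5), Assumption 8 is equivalent to $\sigma\le\overline\sigma$. By (7), the parameter equals

$$\frac{\delta(E)+\int y\,d\rho_1-\int y\,d\rho_0}{\underline\chi(E)+s},\qquad\text{where } s=\sigma(E)\text{ and }\rho_d=\nu_d(E\times\cdot\,).\tag{A.7}$$

By (6) and (A.4), we have $\rho_d\le R_d$, $\|\rho_d\|=m_d(E)+s$ and $s\le\min\{\overline s,\overline\sigma(E)\}$. Fact (F3) then places the parameter in the stated union.

Conversely, fix such an $s$ and any nonnegative $\rho_d\le R_d$ of mass $m_d(E)+s$. Choose $\sigma$ of mass $s$ concentrated on $E$. Under Assumption 8, take a multiple of $\overline\sigma|_E$; otherwise take a point mass. Set

$$\nu_d=(m_d|_E+\sigma)\odot\rho_d+m_d|_{E^c}\odot(R_d-\rho_d).\tag{A.8}$$

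The second term is well defined because $\|R_d-\rho_d\|=m_d(E^c)+a_d-s\ge m_d(E^c)$. By (F2), condition (6) holds and $\nu_d(E\times\cdot\,)=\rho_d$. Step 5 of Appendix A.4 completes these measures to a compatible structure. By (F3), expression (A.7) takes every value in the interval associated with $s$. The proof for defiers is identical. ∎

### A.7 Proof of Proposition 10

Since $\overline s>0$, both reservoirs are nonzero.

*Step 1: validity.* Let $u_d(t)$ be the conditional mean of $y$ given $t$ under $\nu_d$. Since $\nu_d^Y\le R_d$, it can be chosen in $[\underline r_d,\overline r_d]$. By (6) and (7), for every $E$,

$$\int_E\Delta^{co}\,d(\underline\chi+\sigma)=\delta(E)+\int_Eu_1\,d(m_1+\sigma)-\int_Eu_0\,d(m_0+\sigma).$$

Hence $\Delta^{co}(t)=\Psi(t;\dot\sigma(t),u_1(t),u_0(t))$ for $\underline\chi$-almost every $t$. The function $\Psi$ is nondecreasing in $u_1$ and nonincreasing in $u_0$. It is also monotone in $s$, being a ratio of affine functions with a positive denominator. Since $0\le\dot\sigma\le\dot{\overline\sigma}$, the bounds follow.

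*Step 2: sharpness.* Consider the upper bound, and let $s^*(t)\in S(t)$ be the smallest maximizer. Let $\rho_1'$ be the restriction of $R_1$ to $[\overline r_1-\varepsilon/2,\overline r_1]$, and let $\rho_0'$ be the restriction of $R_0$ to $[\underline r_0,\underline r_0+\varepsilon/2]$. Both have positive mass.

Because $\overline\phi$ has no atoms, $E$ splits into finitely many sets whose $\overline\phi$-measure is at most $\min\{\overline s,\|\rho_0'\|,\|\rho_1'\|\}$. One of them, $E'$, has $\underline\chi(E')>0$.

Let $\sigma$ have density $s^*\mathbf 1_{E'}$. Then $\sigma\le\overline\sigma$, $\|\sigma\|\le\overline s$ and $(m_d+\sigma)(E')\le\overline\phi(E')\le\|\rho_d'\|$. Scale $\rho_d'$ down to a measure $\rho_d$ of mass $(m_d+\sigma)(E')$, and apply (A.8) with $E'$ in place of $E$.

In the resulting compatible structure, $u_1\ge\overline r_1-\varepsilon/2$ and $u_0\le\underline r_0+\varepsilon/2$ on $E'$. Since $m_d\le\underline\chi$, the coefficients of $u_1$ and $u_0$ in $\Psi$ are at most one in absolute value. Thus $\Delta^{co}$ is within $\varepsilon$ of the upper bound $\underline\chi$-almost everywhere on $E'$. The arguments for the lower bound and for defiers are symmetric. ∎

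### A.8 Proof of Theorem 12

*Step 1: identification.* Each set $\{z:D(z)\ge j\}$ is an upper half-line. By (A.2), $T_j\in\mathcal M\cup\{0,1\}$ and, almost surely,

$$\mathbf 1\{D=d\}=\mathbf 1\{F_Z(Z)>T_d\}-\mathbf 1\{F_Z(Z)>T_{d+1}\}.$$

Since $0<F_Z(Z)\le1$ almost surely, independence gives the first equation in (9). The second holds because $I_d^Y=O_d^Y=\mu_d$.

By (A.3), the first equation identifies $W_d$ on $[0,1)\times\mathcal Y$. The second identifies it on $\{1\}\times\mathcal Y$. The measure $\tau_0$ is the point mass at zero, and $\tau_{d+1}=\tau_d-W_d^T$. Hence every $\tau_d$ and $\kappa_d$ is identified. Fact (F1) shows that the flows of any compatible structure have the stated form.

*Step 2: one level.* Conversely, take any $\nu_d\ge0$ with $\nu_d^T=\kappa_d$, and define $I_d$ and $O_d$ as in the theorem. Then $I_d^T=\tau_d$, $O_d^T=\tau_{d+1}$ and $I_d^Y=O_d^Y$. The true structure shows that

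$$(I_d-O_d)([0,v]\times B)=W_d([0,v]\times B)=\mathbb P[T_d\le v<T_{d+1},\,Y_d\in B]\ge0.$$

Disintegrate $I_d$ and $O_d$ given $y$. For almost every $y$, the conditional distribution function under $I_d$ is at least that under $O_d$ at every rational $v$. By right-continuity, this holds at every $v$.

Draw $\tilde Y_d$ from $I_d^Y$, and apply the two conditional quantile functions to one independent uniform variable. This yields a distribution $\Gamma_d$ of $(\tilde T_d,\tilde Y_d,\tilde T_{d+1})$ with marginals $I_d$ and $O_d$, under which $\tilde T_d\le\tilde T_{d+1}$.

*Step 3: all levels.* The last coordinate of $\Gamma_d$ and the first coordinate of $\Gamma_{d+1}$ both have distribution $\tau_{d+1}$. Repeated use of (F4) gives a joint distribution of all thresholds and outcomes with marginals $\Gamma_0,\dots,\Gamma_J$. The thresholds are ordered and lie in $\mathcal M\cup\{0,1\}$.

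Draw $Z$ independently and set $\tilde D(z)=\sum_{j=1}^J\mathbf 1\{F_Z(z)>\tilde T_j\}$. Assumption 11 holds, and by (A.1) the thresholds of $\tilde D(\cdot)$ are the $\tilde T_j$. The net flows are $W_d$, so equation (9) shows that this structure reproduces the data. ∎

### A.9 Proof of Corollary 13

*(i)* By Theorem 12, $\mu_d=\Lambda_d+\nu_d^Y\ge\Lambda_d$. Conversely, let $\mu_d\ge\Lambda_d$ be probability measures. Then $\|\mu_d-\Lambda_d\|=1-\|\Lambda_d\|=\|\kappa_d\|$, and the measures $\nu_d=\kappa_d\odot(\mu_d-\Lambda_d)$ generate all the $\mu_d$ simultaneously. The intervals for the means follow.

*(ii)* By definition, $\int_E\Delta_j\,d\tau_j=\int_{E\times\mathcal Y}y\,d(I_j-O_{j-1})$. Substituting the flows of Theorem 12 gives the stated equation, with $u_d(t)$ equal to the conditional mean of $y$ given $t$ under $\nu_d$. Conversely, any measurable $u_d$ with values in $[\underline y,\overline y]$ is such a conditional mean. Given $t$, let $\nu_d$ put probability $(u_d(t)-\underline y)/(\overline y-\underline y)$ on $\overline y$ and the rest on $\underline y$. ∎
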